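# Empty triangles in simple drawings: beyond the bound $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harborth's problem asks whether every simple drawing of the complete graph $K_n$ has at least $2n-4$ empty triangles. The best lower bound known, obtained in 2013, is $n$. We raise it to $(11n-4)/10$; the value $2n-4$ remains conjectural. The main new tool is a statement about an arbitrary disk bounded by three edges: at least two of its three corners are corners of empty triangles lying in the disk.

## 0. Introduction

**A. The goal of the paper.** A drawing of a graph on the sphere is *simple* if the edges are simple arcs containing no vertices in their interiors, and any two edges have at most one common point, which is a common endpoint or a proper crossing. In a simple drawing $D$ of $K_n$, any three vertices span a Jordan curve. The two closed disks bounded by this curve are called its *sides*. An *empty triangle* is a side with no vertex in its interior. For $n\ge 4$ at most one of the two sides is empty. We denote by $t(D)$ the number of empty triangles.

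Harborth [Ha] constructed drawings with $t(D)=2n-4$ and asked whether this is the minimum. The affirmative answer was stated as a conjecture in [AHP+]. Our main result is as follows.

**Theorem 0.1.** *Every simple drawing $D$ of $K_n$, $n\geq 4$, satisfies*
$$t(D)\ \ge\ \frac{11n-4}{10}.$$

This falls short of the conjecture. To our knowledge, it is the first bound of the form $(1+c)n-O(1)$, $c>0$, valid for all simple drawings.

**B. Earlier work.** Harborth proved that $t(D)\ge 2$ and conjectured that each vertex lies in two empty triangles. This was established by Fulek and Ruiz-Vargas [FR, RV], and it gives $t(D)\ge 2n/3$. Aichholzer, Hackl, Pilz, Ramos, Sacristán and Vogtenhuber [AHP+] then proved that $t(D)\ge n$. They delete so-called lucky vertices as long as possible, and show that in the remaining drawing each vertex lies in three empty triangles.

The conjecture has been verified by computer for $n\le 10$, see [BS]. García, Tejel, Vogtenhuber and Weinberger [GTVW] proved it, with equality, for generalized twisted drawings. Their proof counts the empty triangles that the construction of [FR] produces at two different vertices.

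We use the lemma of [FR, RV] on uncrossed edges and the induction of [AHP+]. As in [GTVW], we keep track of the triangles that are counted twice.

**C. The two-corner theorem.** The argument of [FR] deals with one vertex at a time. To go past the bound $n$, one has to show that the vertices cannot all be extremal at once. The following statement provides the necessary interaction between different vertices.

**Theorem 0.2.** *Let $\Delta$ be a side of a triangle in a simple drawing of a complete graph, and let $p,q$ be any two of its corners. Then $\Delta$ contains an empty triangle having $p$ or $q$ as a corner.*

One cannot prescribe the corner, as the drawing of $K_4$ with a crossing already shows. The theorem also extends the result of Fulek and Ruiz-Vargas from single vertices to arbitrary sets of vertices, see Corollary 2.2.2.

**D. Overview of the paper.** In §1 we fix the terminology and reprove the known facts that we need. In §2 we prove Theorem 0.2. In §3 we study drawings without lucky vertices, and restrict the ways in which vertices with only three empty triangles can share these triangles. In §4 we deduce Theorem 0.1 by a weighted count.

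## 1. Sides, angles and chords

### 1.1. Sides of triangles

**A. Setup and definitions.** We fix a simple drawing $D$ of $K_n$, $n\ge3$, with vertex set $V$. The notation $\Delta=[p,q,x]$ means that $\Delta$ is one of the two sides of the triangle $pqx$. The vertices $p,q,x$ are its *corners*. A vertex is *inside* $\Delta$ if it lies in the interior of $\Delta$.

Two edges at a vertex $v$ divide a small neighborhood of $v$ into two *angles*. An angle *contains* an edge if the edge leaves $v$ through the interior of the angle. A side has an angle at each corner, and the two sides of a triangle have complementary angles.

Let $z$ be a vertex other than $p,q,x$. Away from $p$, the edge $pz$ can meet the boundary of $\Delta=[p,q,x]$ only by crossing $qx$, at most once. This gives the following rule.

**(1.1.1)** The vertex $z$ is inside $\Delta$ if and only if exactly one of the following holds: the angle of $\Delta$ at $p$ contains $pz$; the edge $pz$ crosses $qx$.

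An empty triangle is *clean* at a corner $p$ if its angle at $p$ contains no edge, and *dirty* at $p$ otherwise. By (1.1.1), it is clean at $p$ if and only if no edge at $p$ crosses the opposite edge. In [AHP+] such triangles are called empty star triangles at $p$. Note that an empty triangle is determined by its angle at any one corner.

**B. Hidden vertices.**

**Lemma 1.1.2.** *Let $z,z'$ be vertices inside $\Delta=[p,q,x]$. Suppose that $pz$ crosses $qx$ and $qz'$ crosses $px$. Then $pz$ and $qz'$ meet outside $\Delta$. In particular, $z\neq z'$.*

*Proof:* The part of $pz$ from $p$ to $qx$ and the part of $qz'$ from $q$ to $px$ both lie in the other side of $pqx$. Their endpoints interlace on its boundary, so they meet. If $z=z'$, the two edges would have two common points. ∎

A vertex $z$ inside $\Delta$ is *hidden from $p$* (in $\Delta$) if $pz$ crosses $qx$. Otherwise $pz\subset\Delta$. By the lemma, $z$ is hidden from at most one corner.

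If $z$ is hidden from neither $q$ nor $x$, then the triangle $zqx$ has a side contained in $\Delta$. We denote it by $\Delta(z,q,x)$. It has fewer vertices inside than $\Delta$.

### 1.2. Chords

**A. Uncrossed edges.** The next lemma is a special case of a result of [FR, RV]. We include a proof, since we will apply it to an auxiliary graph that is not complete.

**Lemma 1.2.1.** *Consider a simple drawing of the graph with vertices $v,x,z_1,\dots,z_m$, $m\ge1$, and edges $vx$, $vz_i$, $xz_i$. Then some edge $xz_i$ is not crossed.*

*Proof:* Fix one of the two banks of $vx$, and let $\Sigma_j$ be the side of $vxz_j$ adjacent to this bank. Number the vertices so that the angle of $\Sigma_j$ at $x$ contains $xz_i$ exactly when $i<j$.

Suppose that every $xz_i$ is crossed, and let $vz_{f(i)}$ be the first edge that it crosses on its way from $x$. Since $f(i)\ne i$, we have $f(1)>1$ and $f(m)<m$. So there is an $i$ such that
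$$j:=f(i)\ge i+1,\qquad k:=f(i+1)\le i.$$
Let $\alpha$ be the arc that follows $xz_i$ from $x$ to its first crossing and then follows $vz_j$ to $v$. Define $\beta$ in the same way from $xz_{i+1}$ and $vz_k$. The arcs $vx,\alpha,\beta$ meet only at $x$ and $v$. They bound three regions: $A$ between $vx$ and $\alpha$, $B$ between $\alpha$ and $\beta$, and $C$ between $\beta$ and $vx$.

Since $i<j$, the first part of $\alpha$ cuts $\Sigma_j$ into two disks, one of which is the closure of $A$. The remaining part of $vz_j$, from the crossing to $z_j$, lies outside $A$. It starts on $\alpha$ and does not meet the three arcs again. Hence $z_j\in B$. By symmetry, $z_k\in B$.

We claim that $xz_j$ crosses $vz_k$. If $j=i+1$, this holds by the definition of $k$. If $j>i+1$, then $xz_j$ starts in $C$, and it can leave $C$ only by crossing $vz_k$. By symmetry, $xz_k$ crosses $vz_j$.

Thus, in the side of $vxz_j$ containing $z_k$, this vertex is hidden from both $v$ and $x$. This contradicts Lemma 1.1.2, whose proof uses only edges present here. ∎

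**B. Clean triangles.** We return to the drawing $D$. An edge not incident to $v$ is called a *$v$-chord* if it is crossed by no edge at $v$. Parts (a)–(c) below are due to [FR, AHP+].

**Proposition 1.2.2.**

(a) *Every vertex $x\neq v$ is an endpoint of a $v$-chord.*

(b) *If $xy$ is a $v$-chord, then each side of $vxy$ contains an empty triangle clean at $v$.*

(c) *For every vertex $v$ there are at least two empty triangles clean at $v$.*

(d) *If no vertex inside $\Delta=[v,x,y]$ is hidden from $v$, then $\Delta$ contains an empty triangle with corner $v$.*

*Proof:* Part (a) follows from Lemma 1.2.1.

(b) Let $\Delta$ be a side of $vxy$. Each edge at $v$ lies in $\Delta$ or in the other side. If $\Delta$ is empty, we are done. Otherwise take $z$ inside $\Delta$, and apply (a) to the subdrawing on the vertices lying in $\Delta$. We get an edge $zz'$, $z'\ne v$, crossed by none of the edges at $v$ that lie in $\Delta$. In particular, it crosses neither $vx$ nor $vy$.

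It does not cross $xy$ either: by simplicity if $z'\in\{x,y\}$, and by parity if $z'$ is inside $\Delta$. So $zz'\subset\Delta$, and $zz'$ is a $v$-chord of $D$. The triangle $vzz'$ has a side contained in $\Delta$ with fewer vertices inside, and we conclude by induction.

Part (c) follows from (a) and (b).

(d) In the subdrawing on the vertices lying in $\Delta$, the edge $xy$ is a $v$-chord. By (b), $\Delta$ contains a triangle with corner $v$ that is empty in this subdrawing. The other vertices are outside $\Delta$, so it is empty in $D$. ∎

## 2. The two-corner theorem

### 2.1. Proof of Theorem 0.2

Let $\Delta=[p,q,x]$. We use induction on the number of vertices inside $\Delta$. If there are none, $\Delta$ itself is the required triangle.

**A. Reduction to hidden vertices.** If some inside vertex $z$ is hidden from neither $p$ nor $q$, we apply the inductive assumption to $\Delta(z,p,q)$. So we may assume that the inside vertices form a nonempty set $P\sqcup Q$, where those in $P$ are hidden from $p$ and those in $Q$ are hidden from $q$. None of them is hidden from $x$, so $xz\subset\Delta$ for all $z\in P\sqcup Q$.

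**B. An auxiliary vertex.** For $z\in P$, let $h_z$ be the part of $pz$ from its crossing with $qx$ to $z$. For $z\in Q$, let $h_z$ be the part of $qz$ from its crossing with $px$ to $z$. These arcs lie in $\Delta$.

They are pairwise disjoint. For two vertices of the same set, the corresponding edges have a common endpoint. For vertices of different sets, the corresponding edges already meet outside $\Delta$, by Lemma 1.1.2.

Now keep only the arcs $h_z$ and the edges $xz$, $z\in P\sqcup Q$. Place a new vertex $v$ in the interior of the other side of $pqx$. Within that side, join $v$ to $x$ and to the boundary endpoints of all the $h_z$ by arcs meeting only at $v$. Continuing these arcs along the $h_z$, we obtain a simple drawing as in Lemma 1.2.1.

Therefore some edge $xz$ crosses none of the arcs $h_w$. The roles of $p$ and $q$ being symmetric, we may assume that $z\in P$.

**C. End of the proof.** We have shown that the set
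$$P'=\{z\in P:\ xz\cap h_w=\emptyset\ \text{ for all } w\in Q\}$$
is nonempty. Choose $z\in P'$ such that, within the angle of $\Delta$ at $x$, the edge $xz$ is closest to $xq$. Put $\Delta'=\Delta(z,q,x)$.

For $w\in Q$, the arc $h_w$ starts on $px$, outside $\Delta'$. It meets none of $xz$, $qz$, $qx$. Hence it is disjoint from $\Delta'$. In particular, all vertices inside $\Delta'$ belong to $P$.

Suppose that one of them, say $y$, is hidden from $q$ in $\Delta'$. Then it is not hidden from $x$ in $\Delta'$, so $xy\subset\Delta'$. It follows that $y\in P'$ and that $xy$ is closer to $xq$ than $xz$ is. This contradicts the choice of $z$.

So Proposition 1.2.2(d) applies to $\Delta'$ and gives an empty triangle with corner $q$. ∎

### 2.2. Two consequences

Call an angle at a vertex $v$ *free* if it does not contain the angle of any empty triangle with corner $v$.

**Corollary 2.2.1.** *There are no three vertices such that at each of them the edges to the other two bound a free angle.*

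*Proof:* Two of the three free angles would belong to the same side of the triangle, contrary to Theorem 0.2. ∎

The next statement is not needed in the sequel. When one of the parts is a single vertex, it is the theorem of Fulek and Ruiz-Vargas.

**Corollary 2.2.2.** *Let $n\ge4$, and let $V=S\sqcup S'$ with both parts nonempty. Then at least two empty triangles have corners in both $S$ and $S'$.*

*Proof:* We may assume that $|S|\ge2$. Take $v\in S'$. By Proposition 1.2.2(a),(b) for the subdrawing on $S\cup\{v\}$, there are two sides of the form $[v,y,y']$, $y,y'\in S$, with disjoint interiors and with no vertex of $S$ inside. By Theorem 0.2, each of them contains an empty triangle with corner $y$ or $y'$. The corners of this triangle lie in $\{y,y'\}\cup S'$, so one of them is in $S'$. ∎

## 3. Drawings without lucky vertices

### 3.1. Cubic vertices

Let $t(v)$ be the number of empty triangles with corner $v$, and let $l(v)$ be the number of sides having $v$ as their only inside vertex. For $n\ge5$ we have
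$$t(D)=t(D-v)+t(v)-l(v). \tag{3.1.1}$$
Following [AHP+], we call $v$ *lucky* if $t(v)-l(v)\ge2$.

*Throughout §3 we assume that $n\ge6$ and that $D$ has no lucky vertex.* A vertex with $t(v)=3$ will be called *cubic*. The first claim of the next lemma is from [AHP+].

**Lemma 3.1.2.** *Every vertex satisfies $t(v)\ge3$. If $v$ is cubic, then two of its empty triangles are clean at $v$, and the angle of the third at $v$ contains at least two edges.*

*Proof:* By Proposition 1.2.2(c), two empty triangles are clean at $v$, and $l(v)\ge t(v)-1\ge1$. Consider the sides $\Delta=[x,y,z]$ having $v$ as their only inside vertex.

Suppose that in one of them $v$ is hidden from no corner. Then $\Delta$ splits into three empty triangles whose angles fill a neighborhood of $v$. If $t(v)=3$, two of them are clean at $v$, and the angle of the third contains the remaining $n-4\ge2$ edges.

Otherwise, in each such $\Delta$ the vertex $v$ is hidden from a corner, say $x$. Then $\Delta(v,y,z)$ is empty, and its angle at $v$ contains $vx$ by (1.1.1). Hence $t(v)\ge3$, and so $l(v)\ge2$. If $t(v)=3$, only one empty triangle is dirty at $v$. So two of our sides have the form $[x,y,z]$ and $[x',y,z]$ with $x\ne x'$, and the angle of the dirty triangle contains both $vx$ and $vx'$. ∎

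### 3.2. Covers

We now show that a triangle which is clean at a cubic vertex and at one more corner is overlapped by another empty triangle.

**Proposition 3.2.1.** *Let $T=[a,b,c]$ be an empty triangle clean at $a$ and $b$, with $a$ cubic. Then there is an empty triangle $C_b=[b,c,w]$, $w\neq a$, with the following properties.*

(a) *The edges $ab$ and $cw$ cross. In particular, $T$ is dirty at $c$ and $C_b$ is dirty at $b$.*

(b) *The angle of $C_b$ at $b$ contains that of $T$. The angle of $C_b$ at $c$ is the part of the angle of $T$ between $cb$ and $cw$.*

(c) *The angle at $a$ between $ac$ and $aw$ that does not contain $ab$ contains the angle of no empty triangle clean at $a$.*

We call $C_b$ the *cover of $T$ at $b$*.

*Proof:* List the other vertices in their cyclic order around $a$ as
$$u_1=c,\ u_2,\ \dots,\ u_m=b,\qquad m=n-1,$$
so that the angle of $T$ lies between $au_m$ and $au_1$. By Proposition 1.2.2(a) for $D-b$, there is a vertex $w=u_j$, $1<j<m$, such that $cw$ is crossed by no edge at $a$ except possibly $ab$.

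Let $\Delta_2$ be the side of $acw$ whose angle at $a$ contains $ab$, and let $\Delta_1$ be the other side. The edge $au_i$ lies in $\Delta_1$ for $1<i<j$ and in $\Delta_2$ for $j<i<m$.

**Step 1: $cw$ crosses $ab$.** Suppose not. Then $cw$ is an $a$-chord, and $b$ is inside $\Delta_2$. In the subdrawing on $\{a,u_j,\dots,u_m\}$, choose an $a$-chord $bu_k$, where $j\le k<m$.

This edge does not cross $aw$. It does not cross $ac$, because $T$ is clean at $b$. So it does not cross $cw$ either: by simplicity if $k=j$, and by parity if $k>j$. Hence it lies in $\Delta_2$ and is an $a$-chord of $D$.

By Proposition 1.2.2(b), there is a triangle clean at $a$ with angle between $au_1$ and $au_j$, and another with angle between $au_k$ and $au_m$. Together with $T$ this makes three, contrary to Lemma 3.1.2.

Thus $cw$ crosses $ab$, and $b$ is inside $\Delta_1$.

**Step 2: no $a$-chord has both ends in $\{u_1,\dots,u_j\}$.** The edge $cw$ is an $a$-chord of $D-b$. So $\Delta_2$ contains a triangle $E$ that is empty and clean at $a$ in $D-b$. Since $b\notin\Delta_2$, the triangle $E$ is empty in $D$. Its angle at $a$ contains at most one edge of $D$, namely $ab$. By Lemma 3.1.2, it is clean at $a$ in $D$.

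As $b$ is not a corner of $E$, the two triangles clean at $a$ are $T$ and $E$. Neither has its angle within that of $\Delta_1$. This proves (c), and the claim of this step follows by Proposition 1.2.2(b).

**Step 3: construction of $C_b$.** In the subdrawing on $\{a,b,u_1,\dots,u_j\}$, choose an $a$-chord $wy$. By Step 1 we have $y\ne c$, so $y$ is inside $\Delta_1$. Since $wy$ does not cross $ac$, it lies in $\Delta_1$. Therefore it is an $a$-chord of $D$, and Step 2 gives $y=b$.

The edge $bc$ is an $a$-chord too, so it also lies in $\Delta_1$. Put $C_b=\Delta_1(b,c,w)$. A vertex inside $C_b$ would be some $u_i$ with $1<i<j$. As $a\notin C_b$, the edge $au_i$ would cross one of $bc$, $bw$, $cw$, which is impossible. So $C_b$ is empty, and (a) holds.

**Step 4: the angles.** By (1.1.1), the angle of $C_b$ at $b$ contains $ba$. Its part between $bc$ and $ba$ does not contain $bw$. Of the two angles between $bc$ and $ba$, only the angle of $T$ has this property, since $T$ is clean at $b$. This proves the first claim of (b).

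In particular, $T$ and $C_b$ are adjacent to the same bank of $bc$. The angle of $T$ at $c$ contains $cw$ by (1.1.1), and the second claim follows. ∎

### 3.3. Bad triangles

**A. Definition.** An empty triangle $T=[a,b,c]$ is *bad* if it is clean at two cubic corners $a$ and $b$. We call $a,b$ its *base vertices* and $c$ its *apex*. By Proposition 3.2.1(a), $T$ is dirty at $c$, so the apex is well defined.

Applying the proposition also with $a$ and $b$ interchanged, we get two distinct covers
$$C_b=[b,c,w],\qquad C_a=[a,c,w'].$$
They are the unique empty triangles dirty at $b$ and at $a$, respectively. The interiors of both meet the interior of $T$.

**B. Apexes with three empty triangles.**

**Proposition 3.3.1.** *At most two bad triangles have a cubic apex.*

*Proof:* Let $T=[a,b,c]$ be bad, with $c$ cubic. The empty triangles with corner $c$ are then $T$, $C_a$, $C_b$, and the last two are clean at $c$.

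**Step 1: the angle of $T$ at $c$ contains all the edges $cy$, $y\neq a,b$.** Otherwise there is a vertex $y$ such that $cy$ does not cross $ab$. Since $T$ is clean at $a$ and $b$, this vertex is hidden from no corner in the nonempty side of $abc$. That side therefore splits into three sides $[y,a,b]$, $[y,b,c]$, $[y,c,a]$.

By Theorem 0.2, each of them contains an empty triangle with a corner in $\{a,b,c\}$. These three triangles are distinct. None of them is $T$, $C_a$ or $C_b$, since their interiors are disjoint from $T$. But apart from $T,C_a,C_b$, there is just one empty triangle at $a$, one at $b$, and none at $c$. This is a contradiction.

**Step 2: neither $a$ nor $b$ is the apex of a bad triangle.** Suppose that $a$ is. The bad triangle in question is dirty at $a$, so it is $C_a=[a,c,w']$. Use the numbering $u_1=c,\dots,u_m=b$ around $a$, as before. By Step 1 applied to $C_a$, the angle of $C_a$ at $a$ contains all the edges at $a$ other than $ac$ and $aw'$. Hence $w'=u_2$.

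The cover of $C_a$ at $w'$ has $a$ as a corner and differs from $C_a$, so it is clean at $a$. By Proposition 3.2.1(b), its angle at $a$ is the one between $au_2$ and $au_3$. Proposition 3.2.1(c), applied to $T$, now forces $w=u_2$. Thus $w=w'$.

It follows that the angle of $T$ at $c$ is the union of the angles of $C_a$ and $C_b$, both of which contain no edge. By Step 1, the only edges at $c$ are $ca$, $cw$, $cb$. So $n=4$, a contradiction. The same argument applies to $b$.

**Step 3: conclusion.** Let $y,z\notin\{a,b,c\}$. By Step 1, the edges $cy$ and $cz$ bound an angle lying strictly within the angle of $T$. This angle is free, because each of $T,C_a,C_b$ has $ca$ or $cb$ as an edge.

Suppose that three bad triangles have cubic apexes $c_1,c_2,c_3$. These vertices are distinct, since only one empty triangle is dirty at a cubic vertex. By Step 2, none of them is a base vertex of any of the three triangles. So at each $c_i$ the edges to the other two bound a free angle. This contradicts Corollary 2.2.1. ∎

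**C. Apexes with four empty triangles.**

**Proposition 3.3.2.** *Suppose that $t(c)=4$ and that $c$ is the apex of two bad triangles. Then $c$ is the only clean corner of some empty triangle.*

*Proof:* Let $T=[a,b,c]$ and $T'$ be the two bad triangles. A cover of either of them has $c$ as a corner and is dirty at another corner, so it differs from $T$ and $T'$. Hence the two remaining empty triangles at $c$ are the covers of $T$, and they are also the covers of $T'$. By Proposition 1.2.2(c), both are clean at $c$.

In particular, $C_b=[b,c,w]$ is the cover of $T'$ at $b$ or at $w$. Suppose that it is the cover at $b$. Then the angles of $T$ and $T'$ at $b$ both lie in that of $C_b$, are bounded by $bc$, and contain no edge. So $T=T'$, which is false.

Thus $C_b$ is the cover of $T'$ at $w$. It is therefore dirty at both $b$ and $w$. ∎

## 4. Proof of Theorem 0.1

**A. The induction.** For $n=4$ and $n=5$, the minimum of $t(D)$ is $4$ and $6$ respectively [Ha, AHP+], and the theorem holds. Let $n\ge6$. If $D$ has a lucky vertex $v$, then (3.1.1) and the inductive assumption give
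$$t(D)\ \ge\ \frac{11(n-1)-4}{10}+2\ >\ \frac{11n-4}{10}.$$
So we may assume that there is no lucky vertex, and the results of §3 apply.

**B. The weights.** To each corner of each empty triangle we assign a weight:

- $4$, if the corner is clean, and either its vertex is cubic or it is the only clean corner of the triangle;
- $2$, if it is the apex of a bad triangle;
- $3$, in all other cases.

The first two cases are exclusive, since an apex is a dirty corner.

A bad triangle has total weight $4+4+2=10$. Any other empty triangle has at most one corner of weight $4$, so its total weight is at most $10$. Hence the sum $W$ of all the weights satisfies
$$W\le 10\,t(D).$$

**C. The count at the vertices.** Let $W(v)$ be the sum of the weights of the corners at $v$. By Lemma 3.1.2 we have $t(v)\ge3$. By Proposition 1.2.2(c), at least two corners at $v$ are clean, and each clean corner has weight at least $3$.

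1. If $t(v)=3$, the two clean corners have weight $4$. So $W(v)=11$, unless $v$ is the apex of a bad triangle, in which case $W(v)=10$. By Proposition 3.3.1, the latter happens for at most two vertices.

2. If $t(v)=4$, then $v$ is the apex of at most two bad triangles. If it is the apex of at most one, then $W(v)\ge 2+3+3+3=11$. If it is the apex of two, then Proposition 3.3.2 gives $W(v)\ge 2+2+4+3=11$.

3. If $t(v)\ge5$, then $W(v)\ge 3+3+2+2+2=12$.

Therefore $10\,t(D)\ge W\ge 11n-2$, and Theorem 0.1 is proved. ∎
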